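\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\allowdisplaybreaks[4]

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pm}{\mathcal{P}^-}
\newcommand{\Pp}{\mathcal{P}^+}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp exponents in global $W^{2,\delta}$ estimates for singular
fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global $W^{2,\delta}$ estimates for singular Pucci inequalities with
right hand side in $L^n$ for all $\delta<\min\{1/2,\delta_*\}$, where
$\delta_*$ is explicit. This range is optimal in dimension three for every
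ellipticity ratio, and in all higher dimensions when the ratio is at least
$36$. For supersolutions we determine the optimal range in every dimension and
for every ratio $\Lambda/\lambda>1$, which proves a conjecture of Mooney. The
estimates come from adding the area inequalities for lower and upper contact
sets and integrating over all openings; the examples come from laminates along
which almost nothing is lost in these inequalities.
\end{abstract}

\section{Introduction}

This paper is concerned with the best exponent in the $W^{2,\delta}$ estimates
for viscosity solutions of
\begin{equation}\label{eq.main}
|Du|^{-\gamma}\Pm(D^2u)-|Du|^{1-\gamma}\leq f
\leq |Du|^{-\gamma}\Pp(D^2u)+|Du|^{1-\gamma}\quad\text{in }B_1.
\end{equation}
Here $B_1\subset\R^n$, $n\geq2$, $0\leq\gamma<1$, and $\mathcal P^\pm$ are the
Pucci operators with constants $0<\lambda<\Lambda$. We write
$\kappa=\Lambda/\lambda$. No boundary condition is imposed.

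Linear equations in nondivergence form, uniformly elliptic fully nonlinear
equations, and the $p$-Laplace equation with $1<p\leq2$ all lead to
\eqref{eq.main}. Interior $W^{2,\delta}$ estimates with a small $\delta$ are
due to F.-H. Lin \cite{Lin} for linear equations and to L. A. Caffarelli
\cite{Caf,CC} for viscosity solutions. D. Li and Z. Li obtained a global
estimate for \eqref{eq.main} with a small unspecified $\delta$, first for
$f\in L^\infty$ \cite{LL1} and then for $f\in L^n$ \cite{LL2}. See \cite{BKO}
for degenerate equations and \cite{DL} for boundary estimates.

The size of the exponent has mainly been studied for supersolutions,
$\Pm(D^2u)\leq0$. S. Armstrong, L. Silvestre and C. Smart \cite{ASS} showed that
it is at most $2/(\kappa+1)$, and T. Nascimento and E. Teixeira \cite{NT1}
improved this to $n/((n-1)\kappa+1)$. N. Q. Le \cite{Le} gave a polynomial
lower bound. C. Mooney \cite{Moo} gave one of order $\kappa^{1-n}$, together
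with a quantitative global estimate, and conjectured that this order is
optimal. The closest work to ours is \cite{NT2}, where Nascimento and Teixeira
prove the interior estimate for supersolutions below the number $\eps_*$
defined in a moment. They deduce that $\eps_*$ is optimal for $n=2$, and for
$n=3$ and $\kappa\leq4$; for large $\kappa$ their bounds leave the gap between
$\kappa^{1-n}$ and $\kappa^{-1}$. For solutions, Le, Q. Sun and H. V. Tran
\cite{LST} recently disproved the $W^{1,1}$ estimate in dimension three and
asked for the best exponent in Lin's estimate.

We close the gap for supersolutions, and we show that solutions have a strictly
larger exponent $\delta_*$, which is optimal in the cases listed below. As in
\cite{Cab,Sav,LL1,Moo}, we slide paraboloids and apply the area formula. From
\cite{NT2} we take the idea of integrating the Jacobian over all openings
before optimizing in the Hessian. The gain for solutions comes from adding the
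Jacobians of the lower and upper contact maps before this optimization, since
one Hessian cannot be extremal for both. Our examples are built from laminates,
following \cite{MS,AFS}. S. Chen, N. S. Trudinger and X.-J. Wang \cite{CTW} have
used integrals of truncated determinants, and diagonal laminates stopped
according to the number of negative entries, to find the sharp exponent in the
Aleksandrov maximum principle. Our laminate for supersolutions is of the same
kind as theirs. The one for solutions has two scales, one for each sign.

For $1\leq j\leq n-1$ we always write $k=n-j$, and we set
\[
Q_j(s)=\Big(1-\frac sk\Big)_+^{k}\Big(1+\frac{\kappa s}{j}\Big)_+^{j},
\qquad s\in\R,
\]
\[
H_j(p)=\int_0^\infty\frac{Q_j(s)-1}{s^{1+p}}\,ds,\qquad
J_j(p)=\int_0^\infty\frac{Q_j(s)+Q_j(-s)-2}{s^{1+p}}\,ds,
\]
for $0<p<1$ and $0<p<2$ respectively. These functions tend to $-\infty$ as
$p\to0$, and $H_j(p)\to+\infty$ as $p\to1$. Define
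\begin{align*}
\eps_*&=\min\{p\in(0,1): H_j(p)=0\text{ for some }j\},\\
\delta_*&=\min\{p\in(0,2): J_j(p)=0\text{ for some }j\},
\end{align*}
with $\delta_*=2$ if the second set is empty. We will see that
$\eps_*<\delta_*$ and that, as $\kappa\to\infty$,
\begin{equation}\label{eq.asym}
\kappa^{n-1}\eps_*\to n(n-1)^n,\qquad \kappa^{n-1}\delta_*\to 2n(n-1)^n .
\end{equation}

Our main results are the next two theorems.

\begin{theorem}\label{th.est}
Let $0\leq\gamma<1$, and let $u\in C^0(\overline{B_1})$ be a viscosity solution
of \eqref{eq.main} with $f\in C^0\cap L^n(B_1)$. If
$0<\delta<\min\{1/2,\delta_*\}$, then
\begin{equation}\label{eq.glob}
\norm{u}_{W^{2,\delta}(B_1)}\leq C(n,\lambda,\Lambda,\delta)
\Big(\norm{u}_{L^\infty(B_1)}+\norm{f}_{L^n(B_1)}^{\frac1{1-\gamma}}\Big).
\end{equation}
If $0<\delta<\delta_*$, $q\geq n$ and $2\delta<q<\infty$, then
\begin{equation}\label{eq.int}
\norm{u}_{W^{2,\delta}(B_{1/2})}\leq C(n,\lambda,\Lambda,\delta,q)
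\Big(\norm{u}_{L^\infty(B_1)}+\norm{f}_{L^q(B_1)}^{\frac1{1-\gamma}}\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{th.sharp}
Suppose that $n=3$, or that $n\geq4$ and $\kappa\geq36$. For every
$\delta\geq\min\{1/2,\delta_*\}$ there is a viscosity solution
$u\in C^0(\overline{B_1})$ of $\Pm(D^2u)\leq0\leq\Pp(D^2u)$, hence of
\eqref{eq.main} with $f=0$ and any $\gamma$, such that
$D^2u\notin L^\delta(B_1)$. If in addition $\kappa>4$, then $\delta_*<2$, and
there is such a solution with $D^2u\notin L^{\delta_*}(B_{1/2})$.
\end{theorem}

For supersolutions the quantity to estimate is $\Theta^-(x)$, the least opening
of a paraboloid touching $u$ from below at $x$ (see Section~\ref{se.pre}).

\begin{theorem}\label{th.super}
Let $n\geq2$ and $\kappa>1$. If $u\in C^0(\overline{B_1})$ satisfies the first
inequality in \eqref{eq.main} with $f\in C^0\cap L^n(B_1)$, then
\[
\norm{\Theta^-}_{L^\delta(B_r)}\leq C(n,\lambda,\Lambda,\delta)
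\Big(\norm{u}_{L^\infty(B_1)}+\norm{f}_{L^n(B_1)}^{\frac1{1-\gamma}}\Big)
\]
for $r=1$ and $0<\delta<\min\{1/2,\eps_*\}$, and for $r=1/2$ and
$0<\delta<\eps_*$. In both cases the left hand side can be infinite at the upper
endpoint, even when $\Pm(D^2u)\leq0$.
\end{theorem}

\begin{remark}
For $\Pm(D^2u)\leq0$, the interior estimate in Theorem~\ref{th.super} is that
of \cite{NT2}. Its optimality and \eqref{eq.asym} prove Mooney's conjecture.
\end{remark}

\begin{remark}
For $n=3$ we have $\delta_*=2$ if $\kappa\leq4$. If $\kappa>4$, then $\delta_*$
is the first zero of $J_2$ (Lemma~\ref{le.index}), and with $a=\kappa/2$ a
direct integration gives, for $p\neq1$,
\[
J_2(p)=-\frac{(a+1)^2p^2-(a+1)(a+5)p+6+2a^{p-1}\big(3a-(a+1)p\big)}
{p(1-p)(2-p)(3-p)}.
\]
In any dimension, our proof shows that the range in \eqref{eq.glob} is optimal
if $\delta_*\geq1/2$, or if $J_j(\delta_*)=0$ for some $j$ with $k<j<\kappa k$.
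We do not claim optimality for solutions in the remaining cases, which can
occur only if $n=2$, or if $n\geq4$ and $\kappa<36$.
\end{remark}

Section~\ref{se.pre} contains notation, the area inequality and a matrix
inequality. In Section~\ref{se.est} we reduce all the estimates to
Lemma~\ref{le.norm} and prove that lemma. The examples are constructed in
Section~\ref{se.opt}, and the facts about $\eps_*$ and $\delta_*$ that we need
are proved in Section~\ref{se.exp}.

\section{Preliminaries}\label{se.pre}

For a symmetric matrix $X$, let $e_1\leq\dots\leq e_n$ be its eigenvalues and
$|X|$ its operator norm. Then
\[
\Pm(X)=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i,\qquad \Pp(X)=-\Pm(-X).
\]
In particular, for $t,h\geq0$,
\begin{equation}\label{eq.size}
X\geq-tI,\quad \Pm(X)\leq h\quad\Longrightarrow\quad |X|\leq C(t+h).
\end{equation}
We say that $u\in W^{2,\delta}$ if $u$ has a second order Taylor expansion at
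almost every point and $u$, $Du$, $D^2u$ belong to $L^\delta$;
$\norm{u}_{W^{2,\delta}}$ is the sum of the three quasinorms.

In the viscosity formulation of \eqref{eq.main} we use only test functions
whose gradient does not vanish at the contact point. The following standard
argument takes care of the others. Throughout, $g=1+|f|$.

\begin{lemma}\label{le.visc}
Let $u$ satisfy the first inequality in \eqref{eq.main}. If $\varphi\in C^2$
touches $u$ from below near $x_0\in B_1$, then
\begin{equation}\label{eq.visc}
\Pm(D^2\varphi(x_0))\leq g(x_0)\big(1+|D\varphi(x_0)|\big).
\end{equation}
\end{lemma}

\begin{proof}
If $D\varphi(x_0)\neq0$, use $|D\varphi|^\gamma\leq1+|D\varphi|$. Suppose that
$D\varphi(x_0)=0$ and \eqref{eq.visc} fails. Choose $\eps>0$ so that
$A=D^2\varphi(x_0)-\eps I$ is invertible and $\Pm(A)>g(x_0)$, and let
$\varphi_z(x)=\frac12A(x-z)\cdot(x-z)$. On a small closed ball about $x_0$, the
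function $u-\varphi_{x_0}$ has a strict minimum at $x_0$. For $z$ near $x_0$,
the minimum points of $u-\varphi_z$ on this ball are near $x_0$, and $\varphi_z$
violates \eqref{eq.visc} there. So $D\varphi_z$ vanishes there, and the minimum
point is $z$. Thus $u(x)-u(z)\geq\varphi_z(x)$ for all $x,z$ near $x_0$.
Exchanging $x$ and $z$ gives $|u(x)-u(z)|\leq C|x-z|^2$. Hence $u$ is constant
near $x_0$ and $A\leq0$, a contradiction.
\end{proof}

We use the contact sets of \cite{LL1}. For $t>0$, let $T_t^-$ be the set of
$x\in B_1$ that minimize $u+\frac t2|\cdot-y|^2$ over $\overline{B_1}$ for some
vertex $y\in\overline{B_1}$. These sets are closed in $B_1$. They increase with
$t$, since for $t'>t$ one may use the vertex $x+\frac t{t'}(y-x)$. Put
\[
\Theta^-(x)=\inf\{t>0:x\in T_t^-\}\in[0,\infty],
\]
and let $T_t^+$, $\Theta^+$ be the same objects for $-u$. If $|u|\leq1$, then
comparing the values at $x$ and $y$ gives
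\begin{equation}\label{eq.dist}
|x-y|\leq2/\sqrt t.
\end{equation}

\begin{lemma}\label{le.area}
Let $u\in C^0(\overline{B_1})$ satisfy $|u|\leq1$ and the first inequality in
\eqref{eq.main}. There are a measurable vector field $\xi$ and a measurable
symmetric matrix field $X$ on $\{\Theta^-<\infty\}$ such that, for almost every
$x$ in this set and all $t\geq\Theta^-(x)$,
\begin{equation}\label{eq.jet}
|\xi|\leq2\sqrt t,\qquad X\geq-tI,\qquad \Pm(X)\leq g\,(1+2\sqrt t).
\end{equation}
Moreover, if $t>4$ and $\eta\geq0$ is a Borel function vanishing outside
$B_{1-2/\sqrt t}$, then
\begin{equation}\label{eq.area}
\int_{B_1}\eta\,dx\leq
\int_{T_t^-}\eta\Big(x+\frac\xi t\Big)\det\Big(I+\frac Xt\Big)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma_t$ be the supremum of the paraboloids $c-\frac t2|\cdot-y|^2$,
$y\in\overline{B_1}$, that lie below $u$. Then $\Gamma_t+\frac t2|x|^2$ is
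convex, $\Gamma_t\leq u$, and equality holds on $T_t^-$. By Alexandrov's
theorem, $\Gamma_t$ is twice differentiable almost everywhere. Two such
functions have the same second order Taylor polynomial almost everywhere on the
set where they agree. So we can define $(\xi,X)$ in such a way that, for each
$t$, it equals $(D\Gamma_t,D^2\Gamma_t)$ almost everywhere on $T_t^-$. At such
points $\xi=t(y-x)$. Now \eqref{eq.jet} follows for rational $t>\Theta^-(x)$
from \eqref{eq.dist} and Lemma~\ref{le.visc}, and then for all
$t\geq\Theta^-(x)$.

Fix $t>4$ and $0<\rho<1-2/\sqrt t$. By \eqref{eq.dist}, the set $E$ of contact
points with vertex in $\overline{B_\rho}$ is a compact subset of $T_t^-$. We
claim that the vertex is a Lipschitz function on $E$ (compare
\cite[Chapter 3]{CC}). Let $P,\tilde P$ be paraboloids touching at
$x,\tilde x\in E$, with vertices $y\neq\tilde y$, and let $r>0$ be small with
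$|x-\tilde x|\leq r$. Put $L=t|y-\tilde y|$. Take coordinates $z=(z_1,z')$
centered at $x$, with the $z_1$ axis in the direction $\tilde y-y$. The affine
function $\tilde P-P$ is nonnegative at $\tilde x$, so $u-P\geq L(z_1-r)_+$.
With $N^2=2n\kappa$, let
\[
\psi(z)=\frac{L}{16r}\Big((z_1+2r)^2-\frac{|z'|^2}{N^2}\Big).
\]
Then $\psi\leq u-P$ on the boundary of $\{|z_1|\leq2r,\ |z'|\leq4Nr\}$, while
$\psi>u-P$ at $z=0$. At an interior minimum of $u-P-\psi$,
Lemma~\ref{le.visc} gives
\[
\frac{\lambda L}{16r}-n\Lambda t\leq C(1+2t+L),
\]
where $C$ bounds $g$ near $E$. Hence $L\leq C'r$ if $r\leq r_0$, with $C'$ and
$r_0>0$ independent of the two points. This proves the claim.

The vertex map $y(x)$ sends $E$ onto $\overline{B_\rho}$, and $ty(x)$ is a
subgradient of $\Gamma_t+\frac t2|x|^2$. Therefore $y=x+\xi/t$ and
$Dy=I+X/t\geq0$ almost everywhere on $E$. Apply the area formula and let
$\rho\uparrow1-2/\sqrt t$.
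\end{proof}

If $u$ satisfies both inequalities in \eqref{eq.main}, the lemma applies to $-u$
as well. Then $u$ lies between two envelopes that agree on $T_t^-\cap T_t^+$.
Hence, almost everywhere on $\{\Theta^-<\infty,\ \Theta^+<\infty\}$, the function
$u$ is twice differentiable, and the fields given by the lemma for $\pm u$ are
$\pm(Du,D^2u)$.

\medskip
We treat supersolutions ($\ell=1$) and solutions ($\ell=2$) together. Set
\[
\mathcal K_1=\{\Pm\leq0\},\quad \mathcal K_2=\{\Pm\leq0\leq\Pp\},\quad
p_1=\eps_*,\quad p_2=\delta_*.
\]
Let $d(X)=\prod_i(1+e_i)_+$. This is \v Sver\'ak's truncated determinant
\cite{Sve} evaluated at $I+X$. For $0<p<\ell$ and
$X\in\mathcal K_\ell\setminus\{0\}$ define
\begin{align*}
G_{1,p}(X)&=\int_0^\infty\big(d(X/t)-1\big)t^{p-1}dt,\\
G_{2,p}(X)&=\int_0^\infty\big(d(X/t)+d(-X/t)-2\big)t^{p-1}dt.
\end{align*}
The expression in parentheses equals $-\ell$ for small $t$ and is
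$O(t^{-\ell})$ for large $t$, locally uniformly in $X$. So $G_{\ell,p}(X)$ is
continuous in $(p,X)$, smooth in $p$, positively homogeneous of degree $p$ in
$X$, and convex in each diagonal entry of a diagonal matrix. If $Y_j$ is the
diagonal matrix with $k$ entries $-1/k$ and $j$ entries $\kappa/j$, then
\begin{equation}\label{eq.Y}
G_{1,p}(Y_j)=H_j(p),\qquad G_{2,p}(\pm Y_j)=J_j(p).
\end{equation}

\begin{lemma}\label{le.neg}
If $0<p<p_\ell$, then $G_{\ell,p}<0$ on $\mathcal K_\ell\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $X\in\mathcal K_1\setminus\{0\}$. If $X\leq0$, clearly $G_{1,p}(X)<0$.
Otherwise $X$ has $j$ positive eigenvalues, $1\leq j\leq n-1$. If the others
have sum $-\sigma$, the positive ones have sum at most $\kappa\sigma$. The
arithmetic-geometric mean inequality, applied to each group as in \cite{NT2},
gives $d(sX)\leq Q_j(\sigma s)$ for $s>0$. Hence
$G_{1,p}(X)\leq\sigma^pH_j(p)$, which settles the case $\ell=1$.

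Let $\ell=2$. If $\Pm(X)=0$, then $d(sX)\leq Q_j(\sigma s)$ for all real $s$, so
$G_{2,p}(X)\leq\sigma^pJ_j(p)<0$. Since $G_{2,p}$ is even, it is also negative
when $\Pp(X)=0$. For any other $X\in\mathcal K_2$, vary one eigenvalue. The
resulting line meets $\mathcal K_2$ in a compact segment, with $\Pm=0$ at one
end and $\Pp=0$ at the other. The segment avoids $0$ because $X$ has at least
two nonzero eigenvalues. Convexity finishes the proof.
\end{proof}

\section{Global and interior $W^{2,\delta}$ estimates}\label{se.est}

Write $\Theta_1=\Theta^-$, $\Theta_2=\Theta^+$ and
$\Theta=\max_{i\leq\ell}\Theta_i$.

\begin{lemma}\label{le.norm}
Let $u\in C^0(\overline{B_1})$ satisfy the first inequality in \eqref{eq.main}
if $\ell=1$, and both if $\ell=2$. Assume that $|u|\leq1$ and
$\norm{f}_{L^q(B_1)}\leq1$, where $n\leq q<\infty$. Then, with
$C=C(n,\lambda,\Lambda,\delta,q)$,
\begin{align*}
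\int_{B_1}\Theta^\delta\,dx&\leq C\quad\text{if }0<\delta<\min\{p_\ell,1/2\},\\
\int_{B_{1/2}}\Theta^\delta\,dx&\leq C\quad\text{if }0<\delta<\min\{p_\ell,q/2\}.
\end{align*}
\end{lemma}

Theorem~\ref{th.est} and the estimates in Theorem~\ref{th.super} follow from
this lemma. Indeed, dividing $u$ by
$N>\norm{u}_{L^\infty}+\norm{f}_{L^q}^{1/(1-\gamma)}$ replaces $f$ by
$N^{\gamma-1}f$ and $\Theta$ by $\Theta/N$. For the normalized function and
$\ell=2$, \eqref{eq.jet} gives $|Du|\leq2\sqrt\Theta$ and $|D^2u|\leq\Theta$
almost everywhere. We may take $q=n$ whenever $\delta<1$.

The proof of Lemma~\ref{le.norm} rests on a stable form of
Lemma~\ref{le.neg}. Call $w:(0,\infty)\to(0,\infty)$ a
\emph{$(p,\eps)$-weight} if $w(1)=1$, $w(t)/t^{p-\eps}$ is nondecreasing and
$w(t)/t^{p+\eps}$ is nonincreasing.

\begin{lemma}\label{le.point}
Let $X_1=X$, $X_2=-X$ and $0<\eps\leq1$. Suppose that
\[
\theta_i>0,\qquad X_i\geq-\theta_iI,\qquad \Pm(X_i)\leq\eps\theta_i
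\qquad(1\leq i\leq\ell).
\]
Put $\theta=\max_{i\leq\ell}\theta_i$ and
$F(t)=\sum_{i\leq\ell}\big(\one_{\{t>\theta_i\}}\det(I+X_i/t)-1\big)$. Then
\begin{equation}\label{eq.F}
|F(t)|\leq C_0\min\{1,(\theta/t)^\ell\},\qquad C_0=C_0(n,\lambda,\Lambda).
\end{equation}
If $0<p<p_\ell$, there are $c,\eps_0>0$ depending only on
$n,\lambda,\Lambda,p$ such that, for $\eps\leq\eps_0$ and every
$(p,\eps)$-weight $w$,
\begin{equation}\label{eq.Fw}
\int_0^\infty F(t)w(t)\frac{dt}t\leq-c\,w(\theta).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq.size}, $|X|\leq C\theta_i$ for each $i\leq\ell$. This gives
\eqref{eq.F}, because for $\ell=2$ and $t>\theta$ the terms linear in $X$
cancel.

Since $w(\theta t)/w(\theta)$ is again a $(p,\eps)$-weight, we may assume that
$\theta=1$. If the second assertion is false, there is a sequence of data with
$\eps\to0$ along which the lower limit of the integral is nonnegative. Along a
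subsequence, $X$ converges to a matrix in $\mathcal K_\ell$, the $\theta_i$
converge in $[0,1]$, and $w(t)\to t^p$. By \eqref{eq.F} and dominated
convergence, the limiting data satisfy $\int_0^\infty F(t)t^{p-1}dt\geq0$. If
the limit $X$ is zero, this integral equals $-\sum_i\theta_i^p/p<0$. Otherwise
it is at most $G_{\ell,p}(X)<0$, since
$\one_{\{t>\theta_i\}}\det(I+X_i/t)\leq d(X_i/t)$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le.norm}]
In the global case put $\eta\equiv1$ and $\bar p=\min\{p_\ell,1/2\}$. In the
interior case put $\eta=\zeta^4$, where $\zeta=(\frac9{16}-|x|^2)_+$, and
$\bar p=\min\{p_\ell,q/2\}$. Let $(\xi_1,X_1)$ and, if $\ell=2$, $(\xi_2,X_2)$ be
given by Lemma~\ref{le.area} for $u$ and $-u$. For $t\geq64$ define
\[
Z(x,t)=\sum_{i\leq\ell}\Big[\one_{\{t>\Theta_i(x)\}}\,
\eta\Big(x+\frac{\xi_i}t\Big)\det\Big(I+\frac{X_i}t\Big)-\eta(x)\Big].
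\]
We proceed in four steps.

\emph{Step 1. Two bounds for $Z$.}
For all but countably many $t$, the set $\{\Theta_i=t\}$ is null. For such $t$,
\eqref{eq.area} gives $\int_{B_1}Z\,dx\geq0$ in the interior case. In the global
case, applied to the indicator function of $B_{1-2/\sqrt t}$, it gives
$\int_{B_1}Z\,dx\geq-Ct^{-1/2}$. So if $0\leq w(t)\leq t^{p'}$ for $t\geq1$, with
a fixed $p'<\bar p$, then
\begin{equation}\label{eq.low}
\int_{64}^\infty\Big(\int_{B_1}Z\,dx\Big)w\,\frac{dt}t\geq-C.
\end{equation}
Given $K\geq64$, let
\[
R=Kg(x)^2,\qquad\theta_i=\max\{\Theta_i,R\},\qquad\theta=\max_{i\leq\ell}\theta_i.
\]
By \eqref{eq.size} and \eqref{eq.jet}, $|Z|\leq C(1+g/\sqrt t)^n$, which is at
most $C_K(g/\sqrt t)^q$ for $t\leq R$. As $p'<q/2$,
\begin{equation}\label{eq.small}
\int_{64}^R|Z|\,w\,\frac{dt}t+R^{p'}\leq Cg^q,
\end{equation}
where $C$ also depends on $K$ and $p'$. Where $\theta_i<\infty$,
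\eqref{eq.jet} yields
\begin{equation}\label{eq.hyp}
|\xi_i|\leq2\sqrt{\theta_i},\qquad X_i\geq-\theta_iI,\qquad
\Pm(X_i)\leq3g\sqrt{\theta_i}\leq3K^{-1/2}\theta_i .
\end{equation}

\emph{Step 2. Integrability of a small power.}
Consider the global case with $\ell=1$ and $K=64$. Let $w=\min\{t,L\}^p$, where
$L\geq1$ and $1/p=2C_0+4$. For $t>R$ we have $Z=-1$ if $t\leq\theta$, and
$|Z|\leq C_0\theta/t$ if $t>\theta$, by \eqref{eq.F}. Also
\[
\int_0^\theta w\,\frac{dt}t\geq\frac{w(\theta)}p,\qquad
\int_\theta^\infty\frac\theta t\,w\,\frac{dt}t\leq2w(\theta).
\]
Together with \eqref{eq.small}, these give
\[
\int_{64}^\infty Zw\,\frac{dt}t\leq-w(\theta)+Cg^q .
\]
This also holds where $\theta=\infty$, with $w(\infty)=L^p$. Since $w$ is
bounded, the positive part of $Zw/t$ is integrable in $(x,t)$. Fubini's theorem
and \eqref{eq.low} now give $\int_{B_1}w(\theta)\,dx\leq C$. Letting
$L\to\infty$, we get $\Theta_1\in L^p(B_1)$.

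If $\ell=2$, the same holds for $\Theta_2$, and therefore
$(\xi_2,X_2)=-(\xi_1,X_1)$ almost everywhere.

\emph{Step 3. An a priori estimate.}
Return to the general case and fix $0<p<\bar p$. Take $\eps\leq\min\{1,\eps_0\}$
with $0<p-\eps<p+\eps<\bar p$, and take $K\geq64$ with $3K^{-1/2}\leq\eps$. We
claim that, for every $(p,\eps)$-weight $w$,
\begin{equation}\label{eq.apr}
\int_{B_1}\eta\,w(\theta)\,dx<\infty\quad\Longrightarrow\quad
\int_{B_1}\eta\,w(\theta)\,dx\leq C,
\end{equation}
with $C$ independent of $w$ and $u$.

By \eqref{eq.hyp}, Lemma~\ref{le.point} applies at almost every $x$. For $t>R$
we have $Z=\eta(x)F(t)+E$, where
\[
E=\sum_{i\leq\ell}\one_{\{t>\theta_i\}}
\big(\eta(x+\xi_i/t)-\eta(x)\big)\det(I+X_i/t).
\]
In the global case $E=0$. In the interior case $|D\eta|\leq C\zeta^3$,
$|D^2\eta|\leq C\zeta^2$, and $\zeta$ is Lipschitz. Thus, with
$\tau=\min\{t,\theta\}$,
\[
|E|\leq C(\zeta+\tau^{-1/2})^3\tau^{-1/2}(\tau/t)^\ell .
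\]
If $t\leq\theta$ or $\ell=1$, this follows from \eqref{eq.hyp} and the mean value
theorem. If $\ell=2$ and $t>\theta$, the terms $\pm D\eta\cdot\xi_1/t$ cancel,
and what remains is at most
$C(\zeta+\theta^{-1/2})^2\theta t^{-2}+C(\zeta+\theta^{-1/2})^3\theta^{3/2}t^{-2}$,
which gives the same bound. By Young's inequality, for every $\mu>0$,
\[
|E|\leq\mu\eta\,(\tau/t)^\ell+C_\mu t^{-\ell},\qquad
\int_R^\infty|E|\,w\,\frac{dt}t\leq C\mu\eta\,w(\theta)+C_\mu .
\]
Also $\int_0^R|F|\,w\,dt/t\leq Cw(R)\leq Cg^q$. Choose $\mu$ small and use
\eqref{eq.F}, \eqref{eq.Fw} and \eqref{eq.small} to obtain
\begin{align*}
\int_{64}^\infty Zw\,\frac{dt}t&\leq-\frac c2\eta\,w(\theta)+Cg^q,\\
\int_{64}^\infty|Z|\,w\,\frac{dt}t&\leq C\eta\,w(\theta)+Cg^q.
\end{align*}
Under the hypothesis of \eqref{eq.apr}, the second inequality justifies
Fubini's theorem. The first one and \eqref{eq.low} then give the conclusion.

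\emph{Step 4. Removal of the a priori assumption.}
Let $p$ be the supremum of the exponents $s$ with
$\int\eta\,\Theta^s\,dx<\infty$. By Step 2, $p>0$. Suppose that $p<\bar p$, and
apply Step 3 with the $(p,\eps)$-weights
\[
w_L(t)=\min\{t^{p+\eps},L^{2\eps}t^{p-\eps}\},\qquad L\geq1.
\]
The integral of $\eta\,w_L(\theta)$ is finite, by the definition of $p$ and
because $w_L(R)\leq Cg^q$. Letting $L\to\infty$ in \eqref{eq.apr} gives
$\int\eta\,\Theta^{p+\eps}dx<\infty$, a contradiction. Hence $p\geq\bar p$. For
$\delta<\bar p$ we may therefore apply Step 3 with exponent $\delta$ and
$w=t^\delta$, and the lemma follows.
\end{proof}

\section{Optimality of the exponents}\label{se.opt}

There is one obstruction in the interior and one at the boundary.

\begin{lemma}\label{le.inner}
Let $\ell\in\{1,2\}$, $0<p<\ell$ and $G_{\ell,p}(Y_j)=0$. If $\ell=2$, assume
that $k<j<\kappa k$. Then there is $u\in C^0(\overline{B_1})$, smooth away from
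$0$, that satisfies $\Pm(D^2u)\leq0$, and also $\Pp(D^2u)\geq0$ if $\ell=2$, in
the viscosity sense in $B_1$, and for which
$\int_{B_{1/2}}|D^2u|^p\,dx=\infty$.
\end{lemma}

\begin{lemma}\label{le.bdry}
There is $u\in C^0(\overline{B_1})$, harmonic in $B_1$, with
$\int_{B_1}|D^2u|^{1/2}dx=\infty$.
\end{lemma}

Harmonic functions satisfy both homogeneous Pucci inequalities. So these two
lemmas, \eqref{eq.Y} and Lemma~\ref{le.index} below prove
Theorem~\ref{th.sharp}. By \eqref{eq.size}, $|D^2u|\leq C\Theta^-$ wherever a
solution of $\Pm(D^2u)\leq0$ is smooth, so they also complete the proof of
Theorem~\ref{th.super}. The last inequality does not depend on the restriction
$y\in\overline{B_1}$ on vertices, so the examples apply equally to the least
opening as defined in \cite{ASS,Moo,NT2}.

Let $U=\{\Pm<0\}$ if $\ell=1$ and $U=\{\Pm<0<\Pp\}$ if $\ell=2$. To
\emph{split} an entry $e$ of a diagonal matrix $X$ into $\alpha$ and $\beta$,
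where $\alpha<e<\beta$, is to replace a point mass at $X$ by masses at the two
matrices having $\alpha$ and $\beta$ in that position, keeping the total mass
and the barycenter. A \emph{laminate in $U$} is a probability measure obtained
from one point mass by finitely many splittings, all the matrices involved
being in $U$. The next lemma is the main point of this section.

\begin{lemma}\label{le.lam}
Under the assumptions of Lemma~\ref{le.inner}, there is a diagonal matrix
$X_0\in U$ such that $\int|X|^pd\nu$ is unbounded over the laminates $\nu$ in
$U$ starting from $X_0$.
\end{lemma}

\begin{proof}
Let $a=\kappa k/j$, and let $Y(b)$ be the diagonal matrix with $k$ entries $-1$
and $j$ entries $b$, so that $Y(a)=kY_j$. Fix $0<b<a$, with $b>1$ if $\ell=2$;
this is possible because $j<\kappa k$ in that case. Fix $L>1$, and let $h>0$ be
small. For a diagonal matrix with ordered entries $e_1\leq\dots\leq e_n$ write
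$m=-e_1$ and $M=e_n$.

\emph{Step 1. Construction.}
We build a laminate $\nu$ in $U$ with the following properties.
\begin{itemize}
\item[(a)] There are at most $C_L/h$ generations of splittings, and all matrices
have norm at most $C_L$.
\item[(b)] In each splitting, $m\geq1$, $\alpha\geq-m-h$, and an entry other than
the one being split equals $-m$. If $\ell=2$, then also $M\geq1$,
$\beta\leq M+h$, and an entry other than the one being split equals $M$.
\item[(c)] Each atom $X$ of $\nu$ either has $|X|\geq L$ or, up to a permutation
of its entries, is within $nh$ of $\pm\rho Y(b)$ for some $1\leq\rho\leq|X|$. The
minus sign occurs only if $\ell=2$.
\end{itemize}

Let $\ell=1$ and $X_0=-I$. Stop at a matrix if $e_{k+1}=bm$ or $m\geq L$.
Otherwise split $e_{k+1}$ into $-m-h$ and $bm$. By induction, $m$ does not
decrease, $M\leq bm$, and
\begin{equation}\label{eq.inv}
e_i\leq-m+(i-1)h\qquad(1\leq i\leq k).
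\end{equation}
The positive entries have sum at most $jbm$ and the negative ones have sum at
most $-k(m-kh)$. As $jb<\kappa k$, all matrices lie in $U$ for small $h$. Along a
branch, each step either increases $m$ by $h$ or increases the number of entries
equal to $bm$. So (a) holds, and (b) and (c) are immediate.

Let $\ell=2$. Let $X_0$ have $k$ entries $-1$, $k$ entries $1$ and $j-k$ entries
$0$. Stop if $M\geq bm$, $m\geq bM$ or $|X|\geq L$. Otherwise, if $M\geq m$, split
$e_{k+1}$ into
\[
-m-h\ \text{ and }\ M\quad\text{if }e_{k+1}<M,\qquad
-m-h\ \text{ and }\ M+h\quad\text{if }e_{k+1}=M.
\]
If $M<m$, apply this rule to $-X$ and change signs back. Since $k+1\leq n-k$, the
entry being split is never among the first $k$ or the last $k$ in the ordered
list. It is replaced by a new smallest or largest entry, within $h$ of the
previous one. Hence $m$ and $M$ do not decrease, (b) holds, and \eqref{eq.inv}
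holds for both $X$ and $-X$. The stopping rule gives $M\leq bm+h$ and
$m\leq bM+h$, so all matrices lie in $U$ for small $h$, as before. A step that
leaves $(m,M)$ unchanged increases the number of entries equal to $M$ if
$M\geq m$, and the number equal to $-m$ if $M<m$. This gives (a).

To check (c), suppose that a branch stops with $M\geq bm$. Its last step raised
the largest entry from $M-h$ to $M$ and left $m$ unchanged. If $h<b-1$, then
$M-h>m$, so by the rule the $j$ largest entries were all equal to $M-h$ before
that step. With \eqref{eq.inv}, this shows that $X$ is within $nh$ of $mY(b)$.
Likewise, $X$ is within $nh$ of $-MY(b)$ if $m\geq bM$.

\emph{Step 2. The mean of $G_{\ell,r}$ is almost conserved.}
Let $0<r<\ell$ and consider one splitting. By (b), the function $d(\cdot/t)$
vanishes on the segment of the splitting if $t\leq m$, and is affine on it if
$t\geq m+h$. If $m<t<m+h$, it is at most $C_Lh$ there, because it contains the
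factor $1-m/t$. For $\ell=2$ the same is true of $d(-\,\cdot/t)$, with $M$ in
place of $m$. Integrating in $t$, we see that the splitting changes the mean of
$G_{\ell,r}$ by at most $C_Lh^2$ times the mass being split. By (a),
\begin{equation}\label{eq.mart}
\Big|\int G_{\ell,r}\,d\nu-G_{\ell,r}(X_0)\Big|\leq C_Lh.
\end{equation}

\emph{Step 3. Conclusion.}
Suppose that $\int|X|^pd\nu\leq A$ for all these laminates. For $p/2\leq r<p$ we
have $|G_{\ell,r}(X)|\leq C|X|^r$ on $\mathcal K_\ell\setminus\{0\}$. We also have
$|G_{\ell,r}(Y(a))|\leq C(p-r)$, because $G_{\ell,p}(Y(a))=0$. Thus (c) and
\eqref{eq.mart} give
\[
|G_{\ell,r}(X_0)|\leq CL^{r-p}A+\big(C(p-r)+\omega\big)A+C_Lh,
\]
where, for fixed $r$, $\omega\to0$ as $(h,b)\to(0,a)$. Let $h\to0$, $b\to a$,
$L\to\infty$ and $r\to p$, in this order. We obtain $G_{\ell,p}(X_0)=0$. But
$G_{1,p}(-I)<0$, and for $\ell=2$ the matrix $X_0$ is nonzero with trace zero, so
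that $d(\pm X_0/t)<1$ and $G_{2,p}(X_0)<0$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le.inner}]
We recall the usual realization of a laminate by Hessians \cite{MS,AFS}.
Consider a splitting of the $i$th diagonal entry $e$ of $X$ into $\alpha,\beta$,
and a bounded open set $\Omega$. The segment of the splitting lies in $U$, since
$\mathcal P^\pm$ are monotone. Take a smooth $1$-periodic $\psi$ with
$\alpha-e\leq\psi''\leq\beta-e$, such that $\psi''$ takes these two extreme
values on intervals whose lengths are close to the relative weights of the
splitting. Take $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$ and $\chi=1$ on
an open set of nearly full measure, and put $\varphi=N^{-2}\chi(x)\psi(Nx_i)$.
For large $N$, the function $\varphi$ is uniformly small, and $X+D^2\varphi$ is
within $O(1/N)$ of the segment, hence in $U$. Moreover, $X+D^2\varphi$ equals the
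two new matrices on open sets with nearly the prescribed proportions of
$|\Omega|$. We repeat the construction in these sets, finitely many times.

By Lemma~\ref{le.lam}, for every ball $B$ we obtain in this way an arbitrarily
uniformly small $\varphi\in C_c^\infty(B)$ with
\[
X_0+D^2\varphi\in U,\qquad\int_B|X_0+D^2\varphi|^p\,dx\geq1.
\]
Choose disjoint balls in $B_{1/2}\setminus\{0\}$ shrinking to $0$, and such
functions $\varphi_i$ in them with $|\varphi_i|\leq2^{-i}$. Then
$u=\frac12X_0x\cdot x+\sum_i\varphi_i$ is a uniform limit of smooth functions
with Hessian in $U$. It satisfies the required inequalities by the stability of
viscosity solutions, and $\int_{B_{1/2}}|D^2u|^p\,dx=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le.bdry}]
Let $v_N\in C^\infty(\overline{B_1})$ be harmonic with boundary values
$\cos(Nx_1)$. Then $|v_N|\leq1$. By the Poisson formula and the
Riemann--Lebesgue lemma, $v_N\to0$ in $C^2_{loc}(B_1)$. Let
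\[
A_N=\{1/N\leq1-|x|\leq2/N,\ |x_1|\leq1/2\}.
\]
We claim that $|D^2v_N|\geq cN^2$ on $A_N$ for some $c>0$ and all large $N$.

Take any $x^N\in A_N$ and consider $z\mapsto v_N(x^N/|x^N|+z/N)$. These functions
are bounded and harmonic on convex domains, with $1$-Lipschitz boundary values,
so barriers give a common modulus of continuity at the boundary. Any
subsequence has a further subsequence converging to a bounded harmonic function
on a half space with boundary values $\cos(\omega+\xi\cdot z)$. Here $\xi$ is the
tangential part of the first coordinate vector, so $\sqrt3/2\leq|\xi|\leq1$. The
limit must be $e^{-|\xi|s}\cos(\omega+\xi\cdot z)$, where $s$ is the distance to
the boundary. Its Hessian has norm $|\xi|^2e^{-|\xi|s}\geq\frac34e^{-2}$ for
$1\leq s\leq2$. The claim follows.

Put $u=\sum_ii^{-2}v_{N_i}$. If $N_i$ increases fast enough, the sets $A_{N_i}$
are disjoint and $|D^2u|\geq\frac c2i^{-2}N_i^2$ on $A_{N_i}$. Indeed, the earlier
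terms have bounded Hessians on $\overline{B_1}$, and the later ones can be made
arbitrarily small in $C^2(A_{N_i})$. Since $|A_N|\geq c'/N$, we get
$\int_{B_1}|D^2u|^{1/2}dx\geq c''\sum_i1/i=\infty$.
\end{proof}

\section{The exponents $\eps_*$ and $\delta_*$}\label{se.exp}

It remains to verify the condition $k<j<\kappa k$ and to prove \eqref{eq.asym}.
We will use the elementary bounds
\begin{equation}\label{eq.Qneg}
(1-\kappa s)_+\leq Q_j(-s)\leq e^{-(\kappa-1)s}\qquad(s\geq0).
\end{equation}

\begin{lemma}\label{le.index}
If $n=3$ and $\kappa>4$, or $n\geq4$ and $\kappa\geq36$, then $\delta_*<2$, and
every $j$ with $J_j(\delta_*)=0$ satisfies $k<j<\kappa k$. If $n=3$ and
$\kappa\leq4$, then $\delta_*=2$.
\end{lemma}

\begin{proof}
Near $s=0$,
\[
Q_{n-1}(s)+Q_{n-1}(-s)-2=\Big(\frac{n-2}{n-1}\kappa^2-2\kappa\Big)s^2+O(s^4).
\]
For $n\geq3$ and $\kappa>4$ it follows that $J_{n-1}(p)\to+\infty$ as $p\to2$, so
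$\delta_*<2$. Since $J_i(\delta_*)\leq0$ for all $i$, we can exclude an index $j$
by finding $i$ for which
\[
J_i(p)-J_j(p)=\int_\R(Q_i-Q_j)|s|^{-1-p}ds
\]
is positive at $p=\delta_*$.

\emph{Step 1. The case $n=3$.}
Let $\kappa\geq4$. The supports of $Q_1$ and $Q_2$ are $[-1/\kappa,2]$ and
$[-2/\kappa,1]$, and on their intersection
\[
Q_2-Q_1=\tfrac14(\kappa+1)s^2(\kappa-1-\kappa s).
\]
With $s_0=1-1/\kappa\geq2/\kappa$, we see that $Q_2\geq Q_1$ for $|s|\leq s_0$ and
$Q_2\leq Q_1$ for $|s|\geq s_0$. Integrating the two cubics, we find for all
$0<p<2$ that
\[
s_0^p\big(J_2(p)-J_1(p)\big)\geq\int_\R\frac{Q_2-Q_1}{|s|}\,ds
=\frac{(\kappa-\kappa^{-1})(\kappa+\kappa^{-1}-4)}{24}>0.
\]
This excludes $j=1$, and $j=2$ satisfies $k<j<\kappa k$. If $\kappa=4$, then
$Q_2=1+3s-4s^3\leq2$ on $[-1/2,1]$, so $Q_2(s)+Q_2(-s)\leq2$ for all $s$. Thus
$J_1<J_2<0$ and $\delta_*=2$. For $\kappa<4$, the matrices $Y_j$ belong to the cone
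$\mathcal K_2$ of ratio $4$, so $\delta_*=2$ by \eqref{eq.Y} and
Lemma~\ref{le.neg}.

\emph{Step 2. Exclusion of $j\leq k$ when $n\geq4$ and $\kappa\geq36$.}
Here $k\geq2$. On $(-j/\kappa,k-1)$ we have
\begin{equation}\label{eq.log}
\Big(\log\frac{Q_{j+1}}{Q_j}\Big)'(s)
=s\bigg[\frac1{(s+\frac j\kappa)(s+\frac{j+1}\kappa)}
-\frac1{(k-1-s)(k-s)}\bigg].
\end{equation}
The bracket is decreasing. It is positive at $s=(j+1)/\kappa$, because
$\kappa(k-1)\geq3(j+1)$. Since $Q_{j+1}(0)=Q_j(0)$, there is
$s_0\geq(j+1)/\kappa$ such that $Q_{j+1}\geq Q_j$ for $s\leq s_0$ and
$Q_{j+1}\leq Q_j$ for $s\geq s_0$. Both functions vanish for $s\leq-s_0$. Hence
\[
J_{j+1}(p)-J_j(p)\geq s_0^{-1-p}\int_\R(Q_{j+1}-Q_j)\,ds .
\]
The beta integral gives
\[
\int_\R Q_j\,ds=\frac{\kappa^j}{j^jk^k}\Big(k+\frac j\kappa\Big)^{n+1}
\frac{j!\,k!}{(n+1)!}.
\]
Using $j\leq k$ and $k\geq2$, we obtain
\begin{align*}
\frac{\int Q_{j+1}}{\int Q_j}
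&>\kappa\Big(1-\frac1k\Big)^{j+2}\Big(\frac j{j+1}\Big)^j\\
&\geq\kappa\Big(1-\frac1k\Big)^2\Big(\frac{k-1}{k+1}\Big)^k
\geq\frac\kappa{36}\geq1.
\end{align*}
So $J_{j+1}>J_j$ on $(0,2)$.

\emph{Step 3. Exclusion of $j\geq\kappa k$ when $\kappa\geq36$.}
Let $N=\kappa k\geq36$, $P(v)=Q_j(kv)$, $\tilde P(v)=Q_{j-1}(kv)$ and $S=P(1/2)$.
For $0\leq v\leq3/4$,
\[
(\log P)'\geq k\Big(\frac\kappa{1+v}-\frac1{1-v}\Big)\geq\frac{4N}9\geq16 .
\]
Thus $P\geq1$ on $[0,1/2]$, and
\[
S\geq e^{2N/9},\qquad\int_0^{1/2}P\,dv\leq\frac S{16},\qquad
\int_{1/2}^{3/4}P\,dv\geq\frac{e^4-1}{16}S\geq3S.
\]
With \eqref{eq.Qneg}, this gives $\sqrt k\,J_j(1/2)\geq3S-2\sqrt2-4\sqrt N>0$. So
$\delta_*<1/2$, and it suffices to show that $J_{j-1}(p)>J_j(p)$ for $p\leq1/2$.

Apply the identity \eqref{eq.log} to the index $j-1$. Since $j/\kappa\geq k$ and
$(j-1)/\kappa\geq35k/36$, for $0\leq v<1$ we have
\[
\Big(\log\frac{\tilde P}P\Big)'(v)\geq
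v\Big[\frac1{(1-v)(2-v)}-\frac{36}{35(1+v)^2}\Big].
\]
Hence $\log(\tilde P/P)\geq-v^2$ on $[0,1/2]$. On $[1/2,1)$ the bracket is
positive, so there
\[
\log\frac{\tilde P}P\geq\log\frac98-\frac{36}{35}\Big(\log\frac32-\frac13\Big)
>\frac1{25}.
\]
We have $\tilde P-P\geq P\log(\tilde P/P)$ on $[0,1)$, and $P=0$ on $[1,\infty)$.
By \eqref{eq.Qneg}, $P(-v)-\tilde P(-v)\leq\min\{Nv,e^{-v}\}$ for $v>0$.
Consequently, for $p\leq1/2$,
\[
k^p\big(J_{j-1}(p)-J_j(p)\big)\geq\frac{3S}{25}-\frac S{16}-(2N+1)
\geq\frac{e^{2N/9}}{20}-2N-1>0. \qedhere
\]
\end{proof}

\begin{lemma}
For $n\geq2$ and $\kappa>1$ we have $\eps_*<\delta_*$. Moreover,
\eqref{eq.asym} holds.
\end{lemma}

\begin{proof}
For $0<p<1$, \eqref{eq.Qneg} gives
\begin{equation}\label{eq.JH}
-\frac{\kappa^p}{1-p}\leq p\big(J_j(p)-H_j(p)\big)\leq-\Gamma(1-p)(\kappa-1)^p .
\end{equation}
So $J_j<H_j\leq0$ on $(0,\eps_*]$ for every $j$, and $\delta_*>\eps_*$. Next, with
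$a=\kappa k/j$,
\[
pk^pH_j(p)=-1+p\int_0^1\frac{(1-v)^k(1+av)^j-1}{v^{1+p}}\,dv.
\]
Put $p=c\kappa^{1-n}$ and let $\kappa\to\infty$. The following limits are uniform
for $c>0$ in bounded sets. The integral is $O(\kappa^j)$, so $pH_j(p)\to-1$ if
$j<n-1$. For $j=n-1$ the integral is asymptotic to
\[
\Big(\frac\kappa{n-1}\Big)^{n-1}\int_0^1(1-v)v^{n-2}dv
=\frac{\kappa^{n-1}}{n(n-1)^n},
\]
so $pH_{n-1}(p)\to-1+c/(n(n-1)^n)$. By \eqref{eq.JH}, $pJ_j(p)$ has the same
limits with $-2$ in place of $-1$. This proves \eqref{eq.asym}.
\end{proof}

\begin{thebibliography}{CTW26}

\bibitem[ASS12]{ASS}
Armstrong, S.N., Silvestre, L., Smart, C.K.:
Partial regularity of solutions of fully nonlinear, uniformly elliptic equations.
Comm. Pure Appl. Math. \textbf{65}, 1169--1184 (2012)

\bibitem[AFS08]{AFS}
Astala, K., Faraco, D., Sz\'ekelyhidi, L.:
Convex integration and the $L^p$ theory of elliptic equations.
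Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7}, 1--50 (2008)

\bibitem[BKO24]{BKO}
Byun, S.-S., Kim, H., Oh, J.:
Interior $W^{2,\delta}$ type estimates for degenerate fully nonlinear elliptic
equations with $L^n$ data. arXiv:2411.02846

\bibitem[Cab97]{Cab}
Cabr\'e, X.:
Nondivergent elliptic equations on manifolds with nonnegative curvature.
Comm. Pure Appl. Math. \textbf{50}, 623--665 (1997)

\bibitem[Caf89]{Caf}
Caffarelli, L.A.:
Interior a priori estimates for solutions of fully nonlinear equations.
Ann. Math. \textbf{130}, 189--213 (1989)

\bibitem[CC95]{CC}
Caffarelli, L.A., Cabr\'e, X.:
Fully nonlinear elliptic equations.
American Mathematical Society, Providence, RI (1995)

\bibitem[CTW26]{CTW}
Chen, S., Trudinger, N.S., Wang, X.-J.:
Sharp maximum estimates for linear uniformly elliptic equations with measurable
coefficients. arXiv:2610.23596

\bibitem[DL26]{DL}
Dong, J., Li, X.:
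Boundary regularity for fully nonlinear singular elliptic equations.
arXiv:2609.34238

\bibitem[Le18]{Le}
Le, N.Q.:
Polynomial decay in $W^{2,\varepsilon}$ estimates for viscosity supersolutions of
fully nonlinear elliptic equations. arXiv:1805.08135

\bibitem[LST26]{LST}
Le, N.Q., Sun, Q., Tran, H.V.:
Unbounded variation solutions for uniformly elliptic equations in nondivergence
form in dimension three. arXiv:2608.13380

\bibitem[LL17a]{LL1}
Li, D., Li, Z.:
Global $W^{2,\delta}$ estimates for a type of singular fully nonlinear elliptic
equations. arXiv:1709.04704

\bibitem[LL17b]{LL2}
Li, D., Li, Z.:
Global $W^{2,\delta}$ estimates for singular fully nonlinear elliptic equations
with $L^n$ right hand side terms. arXiv:1709.04707

\bibitem[Lin86]{Lin}
Lin, F.-H.:
Second derivative $L^p$-estimates for elliptic equations of nondivergent type.
Proc. Amer. Math. Soc. \textbf{96}, 447--451 (1986)

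\bibitem[Moo18]{Moo}
Mooney, C.:
A proof of the Krylov--Safonov theorem without localization. arXiv:1811.04914

\bibitem[M\v S03]{MS}
M\"uller, S., \v Sver\'ak, V.:
Convex integration for Lipschitz mappings and counterexamples to regularity.
Ann. Math. \textbf{157}, 715--742 (2003)

\bibitem[NT22]{NT1}
Nascimento, T.M., Teixeira, E.V.:
New regularity estimates for fully nonlinear elliptic equations.
arXiv:2204.06034

\bibitem[NT26]{NT2}
Nascimento, T.M., Teixeira, E.V.:
Sharp Hessian integrability for fully nonlinear elliptic supersolutions in low
dimensions. arXiv:2609.06817

\bibitem[Sav07]{Sav}
Savin, O.:
Small perturbation solutions for elliptic equations.
Comm. Partial Differential Equations \textbf{32}, 557--578 (2007)

\bibitem[\v Sve92]{Sve}
\v Sver\'ak, V.:
New examples of quasiconvex functions.
Arch. Rational Mech. Anal. \textbf{119}, 293--300 (1992)

\end{thebibliography}
\end{document}
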